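\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Mod{\operatorname{Mod}}
\newcommand\lcm{\operatorname{lcm}}
\newcommand\uk{\underline{k}}
\newcommand\cP{\mathcal{P}}
\newcommand\cX{\mathcal{X}}

\begin{document}
\title[Irreducibility at composite levels]{Irreducibility of quantum representations of mapping class groups at composite levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Witten--Reshetikhin--Turaev $\SU(2)$ representations of mapping class groups are irreducible, for arbitrary colors in genus at least three and for the closed surface of genus two, at all levels $p=2r$ with $r$ odd or $r>30$. For odd $r$, all of them are. For even $r>30$, the representation of a closed surface has exactly two irreducible summands, as conjectured by Andersen and Fjelstad.
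\end{abstract}

\maketitle

\section{Introduction}
At a prime level, the eigenvalues of a Dehn twist separate the colors of the $\SU(2)$--TQFT, and the irreducibility of the quantum representations follows from this. At a composite level, many colors can share an eigenvalue. Koberda and Santharoubane~\cite{KS} overcame this difficulty when the surface carries a banded point colored by $1$. In this article, we allow arbitrary colors, or no banded points at all, and we give a necessary and sufficient condition for irreducibility.

\subsection{Statement of the main results}
Let $p=2r\geq 6$. Let $S$ be a closed oriented surface of genus $g$ with $n\geq 0$ banded points, colored by $\uk=(k_1,\ldots,k_n)$ with $0\le k_i\le r-2$. We assume that $\sum k_i$ is even, since the space $V=V_p(S,\uk)$ of~\cite{BHMV} is zero otherwise. We write
\[\rho_p:\Mod(S,n)\to \mathrm{PAut}(V)\]
for the quantum representation of the mapping class group fixing the banded points.

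\begin{thm}\label{thm:main}
Suppose that $g\geq 3$, or that $(g,n)=(2,0)$.
\begin{enumerate}
\item If $r$ is odd, then $\rho_p$ is irreducible for all colors $\uk$.
\item If $r$ is even and $r>30$, then $\rho_p$ is irreducible if and only if some $k_i$ is odd and different from $r/2-1$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:closed}
Let $n=0$ and $g\geq 2$, and let $r>30$ be even. Then $\rho_p$ is the direct sum of two non-isomorphic irreducible representations.
\end{thm}

The bound in Theorem~\ref{thm:closed} cannot be lowered, since there are at least three summands when $r=30$~\cite[Theorem 2]{AF}. For odd $r$ and even colors, the $\mathrm{SO}(3)$ representation is a tensor factor of $\rho_p$~\cite{BHMV}. It is therefore irreducible at every odd level, for the surfaces in Theorem~\ref{thm:main}.

\subsection{Notes}
When $r$ is prime, irreducibility is due to Roberts~\cite{Roberts} for closed surfaces and to Kuperberg and Ming~\cite{KM} for arbitrary colors. Detcherry, Godfard and Santharoubane~\cite{DGS} recently proved that the $\mathrm{SO}(3)$ representations have dense image for $g\ge 3$, again at prime levels.

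For composite $r$, the closest results are~\cite{KS} and the work of Korinman~\cite{Korinman}. Korinman treats the closed surface of genus two when $r$ is twice an odd prime, the square of an odd prime, or (under an additional condition) a product of two odd primes. In higher genus he treats finitely many levels. Reducibility when $4$ divides $p$ goes back to~\cite{BHMV}; the congruence $p\equiv 2\pmod 4$ attached to that result in the notes of~\cite{KS} appears to be a misprint. Andersen and Fjelstad~\cite{AF} split $V$ into two summands for closed surfaces and even $r\geq 6$, and found a third summand for $r=12,18,30$. They conjectured that their decomposition is complete at high enough level. Theorem~\ref{thm:closed} proves this conjecture.

Our proof studies the colors that occur in an invariant subspace. The tridiagonal form of curve operators~\cite{MP} prevents this set of colors from having long gaps. We use this to show that an invariant subspace contains vectors with color $0$ or $1$ on a nonseparating curve, and that an intertwiner cannot send these colors to unexpected ones. The argument of~\cite{KS} then applies to the cut surface. The use of extremal colors is in the spirit of~\cite{KM}, and the cyclicity of the vacuum vector is also central to~\cite{Korinman}.

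We do not settle the even values $r\leq 30$, genus two with banded points, or genus at most one. In those cases the theorem of~\cite{KS} is not superseded. We also make no claim about point-pushing subgroups.

\section{Background}

\subsection{TQFT vector spaces}
We recall some facts from~\cite{BHMV}, treating banded points as colored boundary components. Put $\kappa=r-2$. The colors are $0,\ldots,\kappa$, and $a\otimes b$ denotes the set of colors $c\equiv a+b\pmod 2$ with
\[|a-b|\leq c\leq \min(a+b,\,2\kappa-a-b).\]
Our statements are invariant under Galois conjugation, so we take $A=-\omega$ with $\omega=e^{i\pi/2r}$. The hermitian form on $V$ is then definite.

A multicurve splits $V$ into orthogonal summands indexed by the colorings of its components. Each summand is the tensor product of the spaces $V(F)$ of the complementary pieces $F$. On the summand where $\gamma$ has color $a$, the curve operator $Z(\gamma)$ and the Dehn twist $T_\gamma$ act by
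\[\lambda_a=-2\cos\big(\pi(a+1)/r\big)\qquad\text{and}\qquad\theta_a=\omega^{(a+1)^2-1}.\]
We call $a$ and $b$ \emph{equivalent}, and write $a\sim b$, if $\theta_a=\theta_b$. Equivalent colors have the same parity. For even $r$ we have
\begin{equation}\label{eq:reflect}
\theta_{\kappa-a}=(-1)^{a+\kappa/2}\,\theta_a .
\end{equation}
The curve $\gamma$ colored by $\kappa$ gives an operator $J_\gamma$, which acts by $(-1)^{\kappa+a}$ where $\gamma$ has color $a$. It is thus a polynomial in $T_\gamma$. It changes the color $b$ of a curve meeting $\gamma$ once into $\kappa-b$.

A \emph{subrepresentation} is a subspace $W$ invariant under all the $T_\gamma$. We say that $W$ \emph{sees} a coloring of a multicurve if its projection to the corresponding summand is nonzero. Multicurves in the same mapping class group orbit have the same seen colorings.

Suppose that $W$ sees a coloring, and write the summand as $V(F)\otimes V'$ for a complementary piece $F$. The \emph{slice} of $W$ on $F$ is the smallest subspace $W_F\subseteq V(F)$ such that $W_F\otimes V'$ contains the projection of $W$. It is a nonzero subrepresentation of $V(F)$. It sees a coloring of curves in $F$ exactly when $W$ sees that coloring together with the original one.

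The curve operators generate $\mathrm{End}(V)$; see~\cite[Proposition 1.9]{BHMV} and~\cite[Proposition 3.2]{KS}. The next statement is the theorem of~\cite{KS}, extended to the color $\kappa-1$.

\begin{prop}\label{prop:KS}
If $k_1\in\{1,\kappa-1\}$, then $V$ is irreducible.
\end{prop}
\begin{proof}
Given $\gamma$, choose $\gamma'$ so that $\gamma$, $\gamma'$ and the first banded point bound a pair of pants. If $\gamma$ has color $x-1$, then $\gamma'$ has color $x+\epsilon-1$ (for $k_1=1$) or $r-(x+\epsilon)-1$ (for $k_1=\kappa-1$), with $\epsilon=\pm1$. The eigenvalues of $T_\gamma$ and $T_{\gamma'}$ determine $x^2$ and $(x+\epsilon)^2$ modulo $4r$. They therefore determine $\epsilon x$ modulo $2r$, and hence $x$. So $Z(\gamma)$ is a polynomial in $T_\gamma$ and $T_{\gamma'}$.
\end{proof}

\begin{lem}\label{lem:parity}
Let $g\geq1$. If a nonzero subrepresentation $W$ sees no odd color on nonseparating curves, then $r\equiv 2\pmod 4$ and all the $k_i$ are even.
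\end{lem}
\begin{proof}
Let $\alpha$ and $\beta$ meet once. Applying $J_\beta$ shows that $\kappa$ is even, so $J_\beta$ is the identity on $W$. If $\kappa\equiv2\pmod4$, then $J_\beta$ anticommutes with $T_\alpha$ on $W$ by~\eqref{eq:reflect}, which is absurd. Finally, each banded point bounds a pair of pants with two nonseparating curves, so its color is even.
\end{proof}

We write $V_+$ for the largest subrepresentation that sees no odd color on nonseparating curves, and $V_-$ for its orthogonal complement.

\subsection{Equivalent colors}
For colors $a<a'$ of the same parity, we call $q=(a'-a)/2$ their \emph{half-gap}, and we put $w=(a+a')/2+1$. Then
\begin{equation}\label{eq:equiv}
a\sim a'\iff r\mid qw .
\end{equation}
Hence equivalent colors never have half-gap $1$, and they have half-gap $2$ only when they are $\kappa/2\pm2$ with $r$ even.

We call $a$ \emph{low} if $a+1<2\sqrt r$. Distinct low colors are inequivalent. We call $b$ \emph{small} if $b\geq 1$ and $b(b+1)<r$. In that case $2b$ is low.

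Write $r=h^2r_0$, where $r_0$ is a product of $t$ distinct primes, and put
\[\nu(r)=2^th,\qquad M=\lfloor \nu(r)/2\rfloor .\]
Since $4^{t-1}/r_0\leq 2/3$, we have $\nu(r)^2/4\leq 2r/3$. In particular $M^2\le 2r/3$.

\begin{lem}\label{lem:count}
The congruence $y^2\equiv x^2\pmod{4r}$ has at most $\nu(r)$ solutions $y$ modulo $2r$. Each equivalence class has at most $M$ colors.
\end{lem}
\begin{proof}
Writing $y=x+2z$, we count the solutions of $z(z+x)\equiv0$ modulo each prime power $\ell^e$ exactly dividing $r$. One of the two factors is divisible by $\ell^{\lceil e/2\rceil}$, so there are at most $2\ell^{\lfloor e/2\rfloor}$ solutions. Let $e$ be even. If $\ell^{e/2}\mid x$, the two alternatives coincide. Otherwise $x$ has valuation $v<e/2$, and there are at most $2\ell^v\leq \ell^{e/2}$ solutions. This proves the first claim. The second follows from the symmetry $y\mapsto -y$.
\end{proof}

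If $r\leq 13$ is odd, then $M=1$. Every $Z(\gamma)$ is then a polynomial in $T_\gamma$, and $V$ is irreducible, as in~\cite{Roberts}. \emph{From now on, we assume that $r\geq 15$ is odd or that $r\geq 32$ is even.}

Let $D$ be the largest $d\geq 2$ such that some $d+M$ consecutive colors of one parity contain $d+1$ equivalent colors. Put $D=1$ if there is no such $d$. Let $R=3D+M+1$.

\begin{lem}\label{lem:center}
Let $r\neq 15$. Then $R\leq\sqrt{2r}$. If two distinct equivalent colors lie within distance $R$ of $\kappa/2$, then their sum is $\kappa$, and $r$ is even.
\end{lem}
\begin{proof}
Consider equivalent colors with $w\neq r/2$. Since $r\mid q(2w-r)$, the farther one is at distance $q+|w-r/2|\geq\sqrt{2r}$ from $\kappa/2$. For $r=32$, equality would force $q=4$ and $w\in\{12,20\}$, contrary to~\eqref{eq:equiv}. So it suffices to prove that $R<\sqrt{2r}$, allowing equality when $r=32$.

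Suppose that $D=1$. For $r\geq45$ we use $M^2\leq 2r/3$. For $32\leq r\leq44$ we have $M\leq4$. For odd $17\le r\leq31$ we have $M=1$, except that $M=2,2,3$ for $r=21,25,27$. The inequality follows in each case.

Suppose that $D\geq2$. If three equivalent colors have successive half-gaps $q,q'\geq2$, then~\eqref{eq:equiv} gives
\begin{equation}\label{eq:triple}
r\mid\lcm(q,q')(q+q'),\qquad\text{so that}\qquad q+q'\geq(4r)^{1/3}.
\end{equation}
Applying this to the $D+1$ colors in the definition of $D$, we get
\[\lfloor D/2\rfloor\big((4r)^{1/3}-2\big)\leq M-1 .\]
Thus $D\leq3$ for $280\leq r\leq1000$, and $D\leq1.2\,r^{1/6}+1$ for $r>1000$. In both ranges, $3D+1<\sqrt{2r}-\sqrt{2r/3}$, as required.

Now let $r<280$. The first three of the $D+1$ colors satisfy $q+q'\leq M+1$, so $4r\leq(M+1)^3$. This leaves
\[r\in\{50,54,72,96,98,120,128,150,160,162,168,200,216,242,243,250,270\}.\]
Among these, only $r=120$ divides a number $\lcm(q,q')(q+q')$ with $q,q'\geq2$ and $q+q'\leq M+1$. There $M=8$, and $\{q,q'\}=\{3,5\}$. If $D\geq3$, there would be three successive half-gaps with sum at most $10$. They would have to be $3,5,3$ or $5,3,5$, which is impossible. So $D=2$ and $R=15<\sqrt{240}$.
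\end{proof}

\subsection{Tridiagonal curve operators}
Let $F$ be a one-holed torus or a four-holed sphere with colored boundary. Let $\sigma,\tau\subset F$ be essential curves meeting once or twice, respectively. The colors of $\sigma$ that occur in $V(F)$ form an arithmetic progression, of difference $1$ or $2$ respectively. We call it the \emph{window} of $\sigma$. It indexes an orthonormal basis of $V(F)$, in which $Z(\tau)$ is hermitian and tridiagonal, with all entries next to the diagonal nonzero~\cite[Section 3]{MP}. The same holds with $\sigma$ and $\tau$ exchanged. Adjacent colors in a window are inequivalent.

The next lemma is a consequence of classical properties of such matrices.

\begin{lem}\label{lem:gap}
Let $W\neq0$ be a subrepresentation of $V(F)$.
\begin{enumerate}
\item Suppose that some class contains exactly $m\geq1$ of the colors seen by $W$ on $\tau$. Then $W$ sees on $\sigma$ one of the first $m$ colors of the window, one of the last $m$, and one of any $2m$ consecutive colors.
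\item If $m=1$, then $W$ contains the basis vector of that color of $\tau$. If moreover this color is an endpoint of its window, then $W$ sees the whole window of $\sigma$.
\item Suppose that the colors seen on $\tau$ lie among the first $m_1$ and the last $m_2$ of the window. Then $W$ sees one of any $m_1+m_2$ consecutive colors of the window of $\sigma$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The space $W$ contains an eigenvector $\xi\neq0$ of $T_\tau$ belonging to the given class. It is annihilated by a monic polynomial of degree $m$ in $Z(\tau)$. In the basis of $\sigma$, this polynomial is a band matrix whose two outermost diagonals, at distance $m$ from the main one, have no zero entry. If the coordinates of $\xi$ vanish on one of the stated sets, the resulting recurrence gives $\xi=0$.

(2) The first claim is clear. By the three-term recurrence, every eigenvector of $Z(\sigma)$ has nonzero first and last coordinates in the basis of $\tau$. This gives the second claim.

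(3) Rescale the basis of $\tau$, indexed by $0,\ldots,L$, so that $Z(\sigma)$ is real symmetric. Let $e_y$ be a real eigenvector with eigenvalue $\lambda_y$. Its coordinate $e_y(i)$ is $e_y(0)$ times a polynomial of degree $i$ in $\lambda_y$, and also $e_y(L)$ times a polynomial of degree $L-i$. The sign of $e_y(0)e_y(L)$ alternates along the window. Let $\xi$ be the real or imaginary part of a vector of $W$. Then
\[\langle \xi,e_y\rangle=e_y(0)P(\lambda_y)+e_y(L)Q(\lambda_y),\]
with real polynomials of degrees $\deg P<m_1$ and $\deg Q<m_2$. If this vanishes for $m_1+m_2$ consecutive $y$, then $PQ$ weakly alternates in sign at these points. Its degree is at most $m_1+m_2-2$, so $PQ=0$. It follows that $P=Q=0$, and so $\xi=0$.
\end{proof}

\subsection{The torus}
On a one-holed torus with boundary color $2c$, the window of an essential curve is $c,\ldots,\kappa-c$.

\begin{lem}\label{lem:torus}
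A nonzero subrepresentation $W$ for this torus sees a color $c+s$ with $s+1\leq M$. If $r$ is even and $W$ sees an odd color, then it sees an odd color $c+s$ with $s+1\leq\nu(r/2)$. Here $\nu(r/2)\leq\sqrt{4r/3}$, and $\nu(r/2)=M$ when $r\equiv2\pmod4$.
\end{lem}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:count} and~\ref{lem:gap}(1). For even $r$, the operators $J_\sigma$ and $T_\tau^2$ commute by~\eqref{eq:reflect}. So $W$ contains an eigenvector of $T_\tau^2$ that involves only odd colors on $\sigma$. By Lemma~\ref{lem:count} applied to $r/2$, it involves at most $\nu(r/2)$ colors on $\tau$. We conclude as in Lemma~\ref{lem:gap}(1).
\end{proof}

For even $r$, let $\ell$ be the least prime not dividing $r$. Then \emph{the color $\ell-1$ is small}. This is clear for $\ell\leq5$. For $\ell=7$ we have $r\geq60$. For $\ell\geq11$, Bonse's inequality says that the product of the primes less than $\ell$ exceeds $\ell^2$.

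The first part of the next lemma is the Galois symmetry of~\cite{CG}.

\begin{lem}\label{lem:weil}
Let $W\neq0$ be a subrepresentation for the closed torus.
\begin{enumerate}
\item If $W$ sees $a$, and $a'+1\equiv\pm e(a+1)\pmod{2r}$ with $e$ prime to $2r$, then $W$ sees $a'$.
\item If $W$ sees $0$, then it sees a small color $b\geq2$. If moreover $r$ is odd, it sees $1$.
\item $W$ sees a small color.
\end{enumerate}
\end{lem}
\begin{proof}
The space of the torus is the space of odd functions on $\Z/2r$, where the color $a$ corresponds to $x=a+1$. Up to scalars, the standard generators act by multiplication $T$ by $\omega^{x^2}$ and by the Fourier transform $\Phi$ with kernel $\omega^{2xy}$. Let $ee'\equiv1\pmod{4r}$. Completing the square shows that $T^e\Phi T^{e'}\Phi T^e$ has kernel proportional to $\omega^{-2exy}$. Composing with $\Phi$ gives the permutation of $\Z/2r$ induced by $e$. This proves (1).

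For (2), take $e=\ell$ if $r$ is even. If $r$ is odd, take $e=r-2$ and $e=r-4$, and apply an operator $J$ to obtain the colors $1$ and $3$. For (3), Lemma~\ref{lem:torus} gives a color at most $M-1$, which is either small or $0$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:closed}}

\subsection{Finding a trivial handle}
Let $g\geq2$. Choose a one-holed torus $H\subset S$ with boundary $\delta$, and an essential curve $\alpha\subset H$. Choose a two-holed torus $E$ with boundary $\delta\cup\eta$, so that $H\cup E$ has genus two and contains no banded point. If $(g,n)=(2,0)$, then $\eta$ bounds a disc and has color $0$. Let $\beta,\beta'$ be curves cutting $E$ into two pairs of pants, one containing $\delta$ and the other containing $\eta$.

Let $W\neq0$ be a subrepresentation of $V$. Let $\cP$ be the set of all colors. If $r\equiv2\pmod4$ and $W$ sees an odd color on $\alpha$, we also allow $\cP$ to be the set of odd colors.

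\begin{prop}\label{prop:handle}
Let $c$ be minimal such that $W$ sees $2c$ on $\delta$ together with a color of $\cP$ on $\alpha$. Let $2f$ be any color on $\eta$ seen together with such a pair. If $c\geq1$, then $r$ is even, $c\leq3$, and $2f\in\{\kappa-2,\kappa\}$.
\end{prop}

\begin{proof}
Let $N$ be the set of colorings $(b,b')$ of $(\beta,\beta')$ that are seen together with $2c$ on $\delta$, with $2f$ on $\eta$, and with some color of $\cP$ on $\alpha$. It is the set of colorings seen by a nonzero subrepresentation of $V(E)$, namely a sum of slices. We use the coordinates
\[u=\frac{b'-b}2\in\Z,\qquad v=\frac{b+b'-\kappa}2\in\frac\kappa2+\Z .\]
The admissible colorings are those with
\[|u|\leq\bar u:=\min(c,f),\qquad|v|\leq\bar v:=\kappa/2-\max(c,f).\]
A mapping class of $E$ exchanges $\beta$ and $\beta'$, and an operator $J$ sends $(u,v)$ to $(-u,-v)$. So $N$ is invariant under changing the sign of either coordinate. The \emph{depth} of a point is $d=c-|u|$.

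\emph{Step 1: the consequence of minimality.} Fix a point of $N$, of depth $d$. By Lemma~\ref{lem:torus}, it is seen together with a color $a=c+s\in\cP$ on $\alpha$, where $0\le s\leq M-1$. Consider the slice on the four-holed sphere bounded by $\beta$, $\beta'$ and the two sides of $\alpha$. The window of $\delta$ consists of the colors $2c'$ with
\[|u|\leq c'\leq c_1:=\min(a,\ \kappa-a,\ \kappa/2-|v|).\]
Let $\tau$ be a curve in this sphere meeting $\delta$ twice. Its window has at most $d+M$ colors, all within distance $a-|u|=s+d$ of $\kappa/2+v$. By the minimality of $c$, the slice misses the first $d$ colors on $\delta$. Lemma~\ref{lem:gap}(1) gives:
\begin{equation}\tag{$*$}
\text{each color seen by the slice on $\tau$ is equivalent to at least $d$ others seen by it.}
\end{equation}
In particular, every point of $N$ has depth at most $D$.

\emph{Step 2: $f\neq0$.} If $f=0$, then $d=c$, so $c\leq M-1$ by $(*)$. Moreover $V(E)$ is the space of a one-holed torus, so we may take $b=b'\leq c+M-1$. The colors on $\tau$ are then at most $y=2c+2M-2$. A class contains at most $1+((y+1)^2-1)/4r$ such colors. Thus $(*)$ gives
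\[rc\leq(c+M)(c+M-1).\]
By convexity, this inequality also holds at $c=1$ or at $c=M-1$. Hence $r\leq M(M+1)$ or $r\leq4M-2$. Both contradict $M^2\leq2r/3$ and $r\geq15$. So $\bar u\geq1$.

\emph{Step 3: central points.} Put $m=D+1$, and call a point \emph{central} if $|v|\leq2m$. We claim:
\begin{itemize}
\item[(a)] A central point of $N$ has depth at most $1$, and has depth $0$ if $r$ is odd.
\item[(b)] If $c\leq3$, a central point of $N$ of depth $1$ has $v=0$.
\end{itemize}
If $r=15$, then $M=2$, and $(*)$ with $d\geq1$ would give equivalent colors with half-gap at most $2$. This is impossible. If $r\neq15$, the window of $\tau$ lies within distance $2m+M-1+D=R$ of $\kappa/2$. So (a) follows from $(*)$ and Lemma~\ref{lem:center}.

For (b), we may assume that $r$ is even. We first check that $2c$ is equivalent to no other color in the window of $\delta$. Otherwise $r\mid q(q+2c+1)$ for some $1\leq q\leq M-1$. Since $r\geq\frac32(q+1)^2$ and $c\leq3$, this forces $r=q(q+2c+1)$. As $r>30$, it follows that $c=3$ and
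\[(q,r)\in\{(4,44),(5,60),(6,78),(7,98)\}.\]
But then $M=2,4,4,7$ respectively, so $q\geq M$, a contradiction.

By Lemma~\ref{lem:gap}(1), the slice therefore sees both endpoints of the window of $\tau$. By $(*)$ and Lemma~\ref{lem:center}, this window is symmetric about $\kappa/2$. On the other hand,
\[a+|v|\leq M+2+2m\leq R+2\leq\kappa/2 .\]
So $c_1=a$, and counting colors shows that the window of $\tau$ is centered at $\kappa/2+v$. Hence $v=0$.

\emph{Step 4: lines.} A \emph{line} is the set of admissible points with a given value of $b$. It has direction $(1,1)$, and we identify its points with the colors $b'=\kappa/2+u+v$. Cutting $E$ along $\beta$ gives a four-holed sphere. This sphere contains a curve $\beta''$ meeting $\beta'$ twice, such that $(\beta,\beta'')$ is the image of $(\beta,\beta')$ under a mapping class of $E$. The same colors are thus seen on $\beta'$ and on $\beta''$. So Lemma~\ref{lem:gap} applies to any line meeting $N$, with its points in $N$ as the seen colors of both $\sigma$ and $\tau$.

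A class contains at most $m$ points of $N$ on a given line. Indeed, if $c\leq D$, the line has at most $2D+1$ points, and adjacent points are inequivalent. If $c>D$, the points of $N$ on the line lie in two disjoint blocks of $D+1$ consecutive points. A class meets each block in at most $\lceil(D+1)/2\rceil$ points, which proves the claim for odd $D$. For even $D$, equality in a block requires the equivalent pair $\kappa/2\pm2$, and this can occur in only one block.

We deduce that \emph{$N$ has a point with $|v|\leq m$}. Take $(u,v)\in N$ with $|v|$ minimal and $u,v\geq0$, and suppose that $v>m$. The points $(u-i,v-i)$ with $1\leq i<2v$ are not in $N$. If $u+\bar u\geq2v$, they include $2m$ consecutive points of the line, contrary to Lemma~\ref{lem:gap}(1). If $u+\bar u<2v$, then $N$ misses the last $u+\bar u$ points of the line in this direction. Some class therefore has at least $u+\bar u+1$ elements among at most $\bar u-u+1$ consecutive points. This gives $\bar u+3u\leq0$, contrary to Step 2.

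\emph{Step 5: the case $\bar v=0$.} Here $r$ is even and all points are central, so $|u|\geq c-1$ on $N$. One boundary color of $E$ is $\kappa$, so the curve enclosing $\delta$ and $\eta$ has only one possible color. Thus $V(E)$ is the space of a one-holed torus containing $\beta$. The window of $\beta$ consists of the colors $\kappa/2-u$ with $|u|\leq\bar u$. If $c\geq2$, the seen colors lie among the first two and the last two, and $2c-3$ consecutive colors are missed. Lemma~\ref{lem:gap}(3) gives $c\leq3$. Hence $c<\kappa/2$ and $2f=\kappa$, as claimed.

\emph{Step 6: if $\bar v>0$, then $c=1$.} Suppose that $c\geq2$. Among the points of $N$ with $|v|\leq m$, choose $(u,v)$ with $|u|$ minimal and $u,v\geq0$. By Step 3, $u\geq c-1$. The point $(u-1,v-1)$ is admissible, and it is not in $N$ by our choice.

The set $N$ contains a point $(u-i,v-i)$ with $i\geq2$. Otherwise it would meet the line in one point or in two adjacent points. It would then contain both endpoints of the line by Lemma~\ref{lem:gap}(1), which it does not. The least such $i$ is at most $2m$, by the same lemma. So this point is central, and $u-i\leq1-c$.

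Let $d_1,d_2\leq1$ be the depths of $(u,v)$ and $(u-i,v-i)$. The points of $N$ on the line lie among the first $d_1+1$ and the last $d_2+1$. They miss $2c-1-d_1-d_2$ consecutive points. Lemma~\ref{lem:gap}(3) gives
\[c\leq1+d_1+d_2\leq3 .\]
By Step 3(b), $d_1$ and $d_2$ are not both $1$. Hence $c=2$ and $r$ is even, and the two points are $(1,0),(-2,-3)$ or $(2,3),(-1,0)$.

Two consecutive points of the line are missed. By Lemma~\ref{lem:gap}(1), the point of depth $1$ is equivalent to another point of $N$ on the line. That point is not adjacent to it, so it is the other one of our two points. This gives $\kappa/2+1\sim\kappa/2-5$ or $\kappa/2-1\sim\kappa/2+5$. Both contradict Lemma~\ref{lem:center}, since $R\geq5$.

\emph{Step 7: the case $c=1$, $\bar v>0$.} Now $\bar u=1$. There is a point $(1,v)\in N$ with $0\leq v\leq m$. Indeed, if the point found in Step 4 has $u=0$, then it is $(0,0)$ by Step 3. It is equivalent to neither of the other two points of its line, so $(1,1)\in N$ by Lemma~\ref{lem:gap}(1).

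Let $v'=v\pm1$ satisfy $|v'|\leq\bar v$. We claim that $v'=0$. By the symmetry of $N$, it suffices to consider a line through $(0,v')$ having an endpoint in $N$. If $v'\neq0$, then $(0,v')\notin N$ by Step 3. By Lemma~\ref{lem:gap}(2), the line then has three points and its endpoints are equivalent. Their half-gap is $2$, so the middle color $\kappa/2+v'$ equals $\kappa/2$. This is a contradiction.

Since $\bar v>0$, the claim applies to $v'=v-1$. So $v=1$, and $r$ is even. The claim cannot apply to $v'=2$, so $\bar v=1$. Hence $2f=\kappa-2$.
\end{proof}

\begin{cor}\label{cor:handle}
The subrepresentation $W$ sees $0$ on $\delta$ together with a color of $\cP$ on $\alpha$, unless all of the following hold: $r$ is even, $g=2$, all the $k_i$ are even, and $W$ sees $\kappa-2$ or $\kappa$ on $\eta$.
\end{cor}
\begin{proof}
Suppose that $c\geq1$ in Proposition~\ref{prop:handle}. Then $r$ is even, $\kappa\geq30$ and $c\leq3$.

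Suppose that $g\geq3$. Apply the proposition again, with all colors allowed, to the corresponding slice on the complement of $H$. This slice sees a color at most $6$ on the boundary of a second one-holed torus. Choosing $E$ to contain this torus, we get $2f\leq12$, a contradiction.

Suppose that $g=2$ and that $k_1$ is odd. Consider a corresponding slice on the four-holed sphere bounded by $\beta$, $\beta'$, the first banded point, and a curve enclosing the other banded points. The last curve has an odd color $j$. The slice sees only $\kappa-2$ and $\kappa$ on $\eta$.

Let $\mu$ be the number of colors less than $\kappa-2$ in the window of $\eta$. By Lemma~\ref{lem:gap}(1), some class has $\mu+1$ elements in a window of the same size, so this window has at least $2\mu+1$ colors. Hence either $\mu=0$, or the window of $\eta$ is $\{\kappa-4,\kappa-2,\kappa\}$. Its first color is $\max(|b-b'|,|k_1-j|)$, and $|b-b'|\leq6$.

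In the second case, $|k_1-j|=\kappa-4$ and $k_1+j=\kappa$, so $k_1$ is even, a contradiction. In the first case, $|k_1-j|\geq\kappa-2$, so $k_1\in\{1,\kappa-1\}$. Then $W=V$ by Proposition~\ref{prop:KS}, and $c=0$, again a contradiction.
\end{proof}

\subsection{Finding the colors $0$ and $1$}
In this subsection and the next, we assume that
\begin{equation}\tag{$\dagger$}
\text{either $n=0$ and $g\geq2$, or $g\geq3$ and one of $r,k_1,\ldots,k_n$ is odd.}
\end{equation}

\begin{lem}\label{lem:euclid}
Consider a two-holed torus containing $H$, with both boundary components colored by a small color $b$. Let $\cX$ be the set of colors on $\alpha$ that a given subrepresentation sees together with $0$ on $\delta$.
\begin{enumerate}
\item If $a\in\cX$ and $a'\in a\otimes b$, and if $a'+b$ is low, then $a'\in\cX$.
\item Suppose that $\cX$ contains a low color $a$. If $a$ or $b$ is odd, then $1\in\cX$. Otherwise $0,2\in\cX$.
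\end{enumerate}
\end{lem}
\begin{proof}
(1) Cut along $\alpha$, and let $\alpha'$ be a curve meeting $\delta$ twice in the resulting sphere. The colors in the window of $\delta$ are at most $2b$, hence low. By Lemma~\ref{lem:gap}(2), the coloring $(a,a')$ of $(\alpha,\alpha')$ is seen. A mapping class exchanges $\alpha$ and $\alpha'$, so $(a',a)$ is seen as well. When $\alpha$ has color $a'$, the window $a'\otimes b$ of $\alpha'$ consists of low colors. By Lemma~\ref{lem:gap}(1), the color $0$ is then seen on $\delta$.

(2) We use (1) repeatedly; every $a'\leq b$ satisfies its size condition. Replacing $a$ by $a-b$ as often as possible, we may assume that $a<b$. This preserves the parity of $a$ if $b$ is even. If $a$ is odd, we pass from $a$ to $b-1$, and then to $1$. If $a$ is even, we pass from $a$ to $b$. From $b$ we pass to $0$ and $2$ when $b$ is even. When $b$ is odd, we pass to $b-1$ and then to $1$.
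\end{proof}

When $n=0$, let $v_0$ be the \emph{vacuum vector}. It spans the summand on which $g$ fixed disjoint curves with connected complement all have color $0$.

\begin{prop}\label{prop:sees}
Every nonzero subrepresentation of $V_-$ sees $1$ on $\alpha$. If $n=0$, no nonzero subrepresentation of $V_+$ is orthogonal to $v_0$.
\end{prop}
\begin{proof}
Let $W$ be such a subrepresentation. Take $\cP$ to be the odd colors if $W\subseteq V_-$ and $r\equiv2\pmod4$, and all colors otherwise. By Corollary~\ref{cor:handle}, $W$ sees $0$ on $\delta$ with a color of $\cP$ on $\alpha$.

The corresponding slice on the complement of $H$ is a subrepresentation in genus $g-1$ with colors $\uk$. It sees $0$ on the boundary of another one-holed torus. This follows from Corollary~\ref{cor:handle} and $(\dagger)$ when $g\geq3$, and it is automatic when $g=2$. By Lemma~\ref{lem:weil}(3), the slice sees a small color $b$ on a nonseparating curve $\beta$.

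Choose $\beta'$ so that $\delta,\beta,\beta'$ bound a pair of pants. The union of this pair of pants and $H$ is a two-holed torus, on which we get a slice as in Lemma~\ref{lem:euclid}. Its set $\cX$ meets $\cP$. It is the set of colors seen by a subrepresentation for the closed torus, so it contains a low color by Lemma~\ref{lem:torus}.

Let $W\subseteq V_-$. If $r$ is odd, then $\cX$ contains $0$ or $1$ by Lemma~\ref{lem:euclid}, and hence contains $1$ by Lemma~\ref{lem:weil}(2). If $r$ is even, then $\cX$ contains an odd color, by the choice of $\cP$ or by Lemma~\ref{lem:parity}. By Lemma~\ref{lem:torus} it contains a low odd color, so $1\in\cX$ by Lemma~\ref{lem:euclid}.

Let $W\subseteq V_+$ and $n=0$. Then $r$ and $b$ are even, and $0,2\in\cX$. If $g\geq3$, we pass to the slice on which $\alpha$ has color $0$, and we conclude by induction on $g$.

If $g=2$, consider the colorings of $(\alpha,\beta)$ seen together with $0$ on $\delta$. We have found $(2,b)$. Apply Lemma~\ref{lem:euclid}(1) to the second handle, with the small color $2$ on $\alpha$. Changing the color of $\beta$ in steps of $2$, we reach $(2,\ell-1)$. Since $\ell-1$ is small and even, Lemma~\ref{lem:euclid}(2) gives $(0,\ell-1)$. Finally, Lemma~\ref{lem:weil}(1) gives $(0,0)$.
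\end{proof}

\subsection{Intertwiners}
Let $S_\alpha$ be the surface cut along $\alpha$. Write $U_a=V(S_\alpha,a,a,\uk)$ for the summand of $V$ on which $\alpha$ has color $a$.

\begin{prop}\label{prop:separate}
Let $X\in\mathrm{End}(V)$ commute with all Dehn twists, and let $a\in\{0,1\}$. Then $X(U_a)\subseteq U_a\oplus U_{\kappa-a}$.
\end{prop}
\begin{proof}
Suppose that the component $U_a\to U_j$ of $X$ is nonzero, where $j\notin\{a,\kappa-a\}$. Its image $W$ is a subrepresentation for $S_\alpha$, and $j\sim a$. Both $(j+1)^2$ and $(r-j-1)^2$ are congruent to $(a+1)^2$ modulo $r$. Since $r\geq15$, this gives $3\leq j\leq\kappa-3$. Also $j\neq\kappa/2$, since otherwise $r$ would divide $16$.

Let $\delta'$ bound a one-holed torus in $S_\alpha$, and let $\beta$ be an essential curve in this torus. We claim that \emph{$W$ does not see $0$ on $\delta'$ together with a small color $b>a$ on $\beta$}.

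Suppose that it does. Let $F$ be a four-holed sphere containing $\delta'$, bounded by the two sides of $\beta$, one side of $\alpha$, and a fourth curve. We obtain a slice on $F$ with boundary colors $b,b,j,j$. The colors in the window of $\delta'$ are low, so the slice contains the basis vector $\xi$ of color $0$. This vector spans an eigenspace of $T_{\delta'}$, so it generates an irreducible subrepresentation.

By Lemma~\ref{lem:gap}(2), $\xi$ involves every color of $j\otimes b$ on a curve meeting $\delta'$ twice. The set $j\otimes b$ meets at least $a+2$ classes. Indeed, adjacent colors are inequivalent, and $j-2\not\sim j+2$, and any four consecutive colors of one parity meet at least three classes. So the slice has an irreducible constituent of dimension at least $a+2$.

On the other hand, under the twists of $F$, the space $U_a$ is a direct sum of spaces $V(F)$ having one boundary color equal to $a$. These have dimension at most $a+1$. The slice is a quotient of a sum of copies of $U_a$. This contradiction proves the claim.

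\emph{The case $a=0$.} By the claim and Lemma~\ref{lem:weil}(3), it suffices to show that $W$ sees $0$ on $\delta'$. Corollary~\ref{cor:handle}, applied to $S_\alpha$, gives this unless $n=0$ and $g\in\{2,3\}$. In these two cases, the twist along a curve enclosing the two sides of $\alpha$ acts trivially on $U_0$, and hence on $W$.

If $g=3$, this curve plays the role of $\eta$. The color $\kappa-2$ is not seen on it, because $\kappa-2\not\sim0$. The color $\kappa$ is not seen, because $j\neq\kappa/2$. So Corollary~\ref{cor:handle} applies.

If $g=2$, this curve is $\delta'$. Let $2c$ be the least color seen on it, so that $r\mid c(c+1)$. Apply Lemma~\ref{lem:gap}(1) to a slice on the sphere obtained by cutting $S_\alpha$ along $\beta$. The window of $\delta'$ starts at $0$, so $c+1\leq M$. Hence $c(c+1)<r$, and $c=0$.

\emph{The case $a=1$.} By Proposition~\ref{prop:KS}, $U_1$ is irreducible, so the map $U_1\to U_j$ is injective. By $(\dagger)$, the space $U_1$ has nonzero vectors on which $\beta$ has color $0$. Applying the case $a=0$ to the curve $\beta$, we find that $W$ sees $0$ or $\kappa$ on $\beta$. Using an operator $J$, it sees $0$. This forces the color $0$ on $\delta'$. Lemma~\ref{lem:weil}(2) now contradicts the claim.
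\end{proof}

\subsection{Conclusion}
We first recall the two sources of reducibility for even $r$. Both are known for closed surfaces~\cite{BHMV,AF}.

\begin{prop}\label{prop:reducible}
Let $r$ be even and $g\geq2$, and suppose that every odd $k_i$ equals $\kappa/2$. Then $V$ is reducible. If $r\equiv2\pmod4$, then $V_+$ and $V_-$ are both nonzero.
\end{prop}
\begin{proof}
Let $r\equiv0\pmod4$. The category underlying the TQFT has a ribbon autoequivalence that fixes the even colors and sends each odd color $a$ to $\kappa-a$. This is the simple current autoequivalence (see~\cite{EM}). In skein terms, it exists because a strand colored by $\kappa-1$ satisfies the Kauffman relations with the same $A$. It fixes every $k_i$, so it induces an automorphism of $V$ commuting with all Dehn twists. This automorphism sends $U_1$ to $U_{\kappa-1}$, so it is not a scalar.

Let $r\equiv2\pmod4$, so that all the $k_i$ are even. Clearly $V_-\neq0$. The color $\kappa$ is invertible, with trivial twist and dimension $1$, and by~\eqref{eq:reflect} it passes freely through strands of even color. Hence the $J_\gamma$ define an action of $H_1(S;\Z/2)$, and $V_+$ is its space of invariants.

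Use the basis associated to a tree with $g$ loops attached by stems. Fuse the banded points to an even color, and split this color between two stems, each of color at most $\kappa/2$. Color the other stems by $0$, and all the loops by $\kappa/2-2$. The meridians fix the resulting basis vector. The subgroup generated by the $g$ longitudes sends it to multiples of $2^g$ distinct basis vectors. Its average is therefore a nonzero vector of $V_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition~\ref{prop:reducible}, only the assertions of irreducibility remain, and for these $(\dagger)$ holds. We first study $V_-$ under the sole assumption $(\dagger)$.

Let $X$ be an endomorphism of $V_-$ commuting with all Dehn twists, extended by zero on $V_+$. If $X$ vanishes on $U_1$, then the subrepresentation $X^*V_-$ does not see $1$. So $X=0$ by Proposition~\ref{prop:sees}. Thus $X$ is determined by its restriction to $U_1$. By Proposition~\ref{prop:separate}, this restriction is an intertwiner $U_1\to U_1\oplus U_{\kappa-1}$. Both $U_1$ and $U_{\kappa-1}$ are irreducible, by Proposition~\ref{prop:KS}.

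If $r\not\equiv0\pmod4$, then $\theta_1\neq\theta_{\kappa-1}$, so the second component vanishes. Hence $V_-$ is irreducible. By Lemma~\ref{lem:parity}, this proves the theorem for these $r$.

If $r\equiv0\pmod4$, then $V=V_-$. Its commutant has dimension at most $2$, and has dimension $1$ unless $U_1\cong U_{\kappa-1}$. Suppose that $U_1\cong U_{\kappa-1}$ and that $k_i$ is odd. Consider the twist along a curve enclosing the $i$th banded point and one side of $\alpha$. Its eigenvalues on $U_1$ are $\theta_{k_i\pm1}$. By~\eqref{eq:reflect}, its eigenvalues on $U_{\kappa-1}$ are $-\theta_{k_i\pm1}$. Therefore $\theta_{k_i+1}=-\theta_{k_i-1}$, which means that $k_i=r/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
If $r\equiv0\pmod4$, the commutant has dimension exactly $2$, by the preceding proof and Proposition~\ref{prop:reducible}. This gives the result.

Let $r\equiv2\pmod4$. The spaces $V_\pm$ are nonzero, and we have shown that $V_-$ is irreducible. They are not isomorphic, since $J_\alpha$ is the identity on $V_+$ but not on $V_-$. It remains to prove that $V_+$ is irreducible.

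Let $\Pi$ be the orthogonal projection onto $V_+$, and let $X$ be the orthogonal projection onto a subrepresentation of $V_+$. Choose a pants decomposition by nonseparating curves in which $v_0$ has all colors $0$. By Proposition~\ref{prop:separate}, $Xv_0$ is a combination of basis vectors whose colors are all $0$ or $\kappa$. In such a vector, the edges colored by $\kappa$ form disjoint cycles. It is therefore proportional to $J_{\gamma_1}\cdots J_{\gamma_s}v_0$ for some nonseparating curves $\gamma_i$.

Since $\Pi J_{\gamma_i}=\Pi$, the vector $Xv_0=\Pi Xv_0$ is a multiple of $\Pi v_0$. As $X$ is idempotent and $X\Pi=X$, either $Xv_0=0$ or $(\Pi-X)v_0=0$. Proposition~\ref{prop:sees} then gives $X=0$ or $X=\Pi$.
\end{proof}

\end{document}
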